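# Vortices with cylindrical ends and quasimaps via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venugopalan proved that the space of stable vortices on surfaces with cylindrical ends is homeomorphic to the moduli space of stable quasimaps. We give a short proof. We treat the vortex equation as an equation for a Hermitian metric and bound its solutions by a compactly supported scalar barrier. This one bound gives both the Hitchin–Kobayashi correspondence and its continuity as the curve degenerates. No decay estimate, gluing analysis or Gromov compactness theorem is needed.

Let $G$ be a connected complex reductive group with maximal compact subgroup $K$. Let $X$ be an affine $G$-variety polarized by a character $\theta$. The space of maps from $n$-pointed genus $g$ curves to the quotient $X/\!/G$ has an algebraic counterpart that is compact, the space $Qmap_{g,n}(X/\!/G,\beta)$ of stable quasimaps of Ciocan-Fontanine, Kim and Maulik [CKM]. Its symplectic counterpart is the space $\overline{MV}^K_{g,n}(X,\beta)$ of stable vortices of Venugopalan [V]. For vortices, nodes and markings are replaced by infinite cylinders, and the cylinders may break in a limit.

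As in [V], we take $n\ge1$ and $2g-2+n>0$. We assume that the semistable locus $X^{ss}$ is smooth and equal to the stable locus, and that $G$ acts freely on it. We reprove the following result.

**Theorem 0.1** ([V, Theorem 0.2]). *Suppose $X/\!/G$ is projective, and let $\beta\in H_2^K(X)=H_2^G(X)$. There is a homeomorphism*
$$\Psi:Qmap_{g,n}(X/\!/G,\beta)\to\overline{MV}^K_{g,n}(X,\beta)$$
*that commutes with the evaluation maps $\mathrm{ev}_j$ to $X/\!/G$ and the forgetful map $\mathrm{ft}$ to $\overline M_{g,n}$.*

It follows that $\overline{MV}^K_{g,n}(X,\beta)$ is compact and Hausdorff, and that $\mathrm{ev}_j$ and $\mathrm{ft}$ are continuous on it. For these targets we therefore recover [V, Theorem 0.1] as a consequence. We do not treat that compactness theorem for general symplectic targets; see [V], and also Chen–Wang [CW].

In [V], the bijection $\Psi$ is adapted from the correspondence of Venugopalan–Woodward [VW], which rests on a heat flow. Its continuity is proved by gluing. This needs exponential decay, Uhlenbeck gauges patched along the ends, Fredholm theory on non-compact surfaces, and a uniformly bounded approximate inverse. The Hausdorff property is established separately.

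Our proof uses none of these results. Away from base points, a quasimap carries a canonical metric for which the moment map vanishes. Where a reference metric agrees with this one, its distance $f$ from a solution satisfies $\Delta f\ge c-(\text{error})$ whenever $f>1$, for a fixed $c>0$. The ends have infinite area, so this gain absorbs any error on a compact set. The result is a bound on $f$ by a barrier function of compact support. The same barrier works on all nearby curves, however long their necks are. Continuity then follows from interior estimates and the uniqueness of bounded solutions.

Several ingredients are classical. The identity in Lemma 3.1 is the convexity of Donaldson's functional [D, Si], used for vortices by Bradlow [B] and Mundet i Riera [M]. On closed curves we use the continuity method of Uhlenbeck–Yau [UY], with the starting point of Lübke–Teleman [LT]. Controlling Hermitian metrics by a scalar Poisson equation is familiar on non-compact manifolds; see Ni–Ren [NR] and Munteanu–Sesum [MuS]. Extending a bundle by pulling back $X^{ss}\to X/\!/G$ is a device from [CKM]. What we add is the compactly supported barrier and its use in degenerating families. As in [V], we rely on the properness of the quasimap space.

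The paper is organized as follows. Sections 1 and 2 describe the domains and the two moduli spaces. Section 3 proves the barrier estimate. Section 4 constructs $\Psi$ and proves Theorem 0.1, and Section 4.4 removes the projectivity assumption. The appendix contains an interior estimate.

## 1. Neck-stretching metrics

### 1.1. Surfaces with cylindrical ends

The *special points* of a pointed nodal curve $C$ are its nodes and markings. Their complement is denoted by $\Sigma$. A conformal metric on $\Sigma$ has *cylindrical ends* if each end is isometric to $[0,\infty)\times\mathbb R/2\pi\mathbb Z$. We write $r+i\vartheta$ for the coordinate on an end and $\sigma$ for the area form. A sequence of maps is *eventually defined* on $\Sigma$ if each compact subset lies in the domain of all but finitely many of them.

The statement of Theorem 0.1 involves a choice of neck-stretching metrics [V, Section 1]. This choice gives each stable curve a metric with cylindrical ends, invariant under automorphisms. Nearby curves obtain their metrics by a small deformation, followed by truncating and gluing the two ends at some of the nodes.

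We use this description in the following form. If $C_\nu\to C$ in the universal deformation of a stable curve $C$, there are eventually defined embeddings $\iota_\nu:\Sigma\to\Sigma_\nu$ with two properties.

- **(N1)** The $\iota_\nu$ converge in $C^\infty_{loc}$ to the inclusion of $\Sigma$ in the total space. The pulled-back metrics converge in $C^\infty_{loc}$ to the metric of $\Sigma$.
- **(N2)** Outside the image of a fixed compact core of $\Sigma$, the surface $\Sigma_\nu$ consists of flat *necks* of circumference $2\pi$, one over each special point of $C$. Over a marking the neck is a half-cylinder. Over a node it is a finite cylinder or a pair of half-cylinders.

A connected curve $C$ is *pre-stable* if its unstable components are spheres with two special points. These components form chains, each lying over a special point of the stabilization $\mathrm{st}(C)$. In $\Sigma$, each of them is a cylinder $\mathbb C^\times$ with the metric $|dz/z|^2$. The other components carry the metric of $\mathrm{st}(C)$. When $C_\nu$ is pre-stable, we count its unstable components as part of the necks over which they lie. Each neck is then a chain of flat cylinders.

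**Definition 1.1** (Comparison maps). Let $C_\nu$ and $C$ be pre-stable. Suppose the curves $\mathrm{st}(C_\nu)$ are identified with fibers of the universal deformation of $\mathrm{st}(C)$ that tend to the central fiber. *Comparison maps* are eventually defined maps $\phi_\nu:\Sigma\to\Sigma_\nu$, injective on each compact set for large $\nu$, such that:

1. on stable components, $\phi_\nu=\iota_\nu$;
2. on an unstable component over $x$, the map $\phi_\nu$ is a translation into a cylinder of the neck over $x$;
3. the order and direction of each chain are preserved.

### 1.2. Families of pre-stable curves

**Lemma 1.2** (Convergence of domains). *Let $\mathcal C\to(S,0)$ be a family of pre-stable curves with central fiber $C$. Let $s_\nu\to0$ and $C_\nu=\mathcal C_{s_\nu}$. There are comparison maps that converge in $C^\infty_{loc}$ to the inclusion $\Sigma\subset\mathcal C$. The pulled-back metrics converge in $C^\infty_{loc}$ to the metric of $\Sigma$.*

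*Proof.* The stabilization of the family [ACG, Chapter X] is an isomorphism near the stable components of $\Sigma$. On these components the lemma is (N1).

Consider an unstable component $\mathbb C^\times\subset\Sigma$ over $x$. It has a Stein neighborhood in $\mathcal C$ [Siu], so its coordinate $z$ extends holomorphically to that neighborhood. Inverting $z$ on the fibers gives eventually defined holomorphic embeddings $j_\nu:\mathbb C^\times\to\Sigma_\nu$ that converge to the inclusion.

For large $\nu$, the image of a given compact annulus lies in the neck over $x$. Topologically, this neck arises from the chain over $x$ by smoothing some nodes. Hence the annulus winds once around one of its cylinders, and order and direction are preserved. Let $\kappa_\nu$ be the composition of $j_\nu$ with the coordinate $e^{-(r+i\vartheta)}$ of that cylinder, oriented so that the winding number is $1$.

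The function $\kappa_\nu$ is injective and omits $0$. Koebe's quarter theorem on a disc of radius $\rho<|z|$ about $z$ gives $|\kappa_\nu'(z)/\kappa_\nu(z)|\le4/\rho$ for large $\nu$. So the functions $z\kappa_\nu'/\kappa_\nu$ form a normal family, and every limit is a bounded holomorphic function on $\mathbb C^\times$. Such a limit is constant, and equals the winding number $1$.

Thus $\kappa_\nu/\kappa_\nu(1)\to z$. The maps $\phi_\nu=j_\nu\circ(\kappa_\nu/\kappa_\nu(1))^{-1}$ are translations and converge to the inclusion. Convergence to the inclusion also gives injectivity on compact subsets of $\Sigma$. ∎

## 2. Preliminaries: quasimaps and vortices

### 2.1. The target

Embed $X$ equivariantly as a closed subvariety of a representation $V$, with a $K$-invariant Hermitian product. The representation is faithful, so we regard $G$ as a subgroup of $GL(V)$. Put $\mathfrak p=i\mathfrak k$. The chosen invariant inner product on $\mathfrak k\simeq\mathfrak p$ extends to a $G$-invariant complex bilinear form $\langle\cdot,\cdot\rangle$ on $\mathfrak g$, positive on $\mathfrak p$. With $\tau=d\theta$, the moment map $\mu:X\to\mathfrak p$ is given by
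$$\langle\mu(x),\xi\rangle=\tfrac12(\xi x,x)-\tau(\xi).$$

By King's form of the Kempf–Ness theorem [K, Section 6], we have $X^{ss}=G\mu^{-1}(0)$. Each orbit in $X^{ss}$ meets $\mu^{-1}(0)$ in one $K$-orbit, and $\mu^{-1}(0)/K$ is homeomorphic to $X/\!/G$. In particular $\mu^{-1}(0)$ is compact. The map $X^{ss}\to X/\!/G$ is a principal $G$-bundle over a smooth variety [CKM, Section 2.2].

### 2.2. Quasimaps

A *quasimap* on $C$ is a holomorphic $G$-bundle $P$ with a holomorphic section $u$ of $P\times_GX$, such that $u$ is semistable at the special points. By GAGA [Se], these data are algebraic. Every component contains a special point, so the set of *base points*, where $u$ is unstable, is finite.

Away from base points, $u$ induces a map $\bar u$ to $X/\!/G$ and a canonical isomorphism
$$P\simeq\bar u^*X^{ss}.\tag{2.1}$$
The quasimap is *constant* on a component if it has no base points there and $\bar u$ is constant. It is *stable* if $C$ is pre-stable and it is non-constant on each unstable component. We write $L_\theta=P\times_G\mathbb C_\theta$.

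Stable quasimaps of class $\beta$ form a separated Deligne–Mumford stack of finite type, proper over $\operatorname{Spec}\mathbb C[X]^G$ [CKM, Section 4]. (There the class is recorded by degrees of line bundles. Fixing the homology class selects a union of connected components.) We give the coarse space its analytic topology. It is metrizable, and compact when $X/\!/G$ is projective. Locally it is a finite quotient of the base of a family. So the tail of any convergent sequence is represented by fibers $s_\nu\to0$ of one family.

### 2.3. Stable vortices

A *vortex* $v=(A,u)$ on $\Sigma$ consists of a connection on a $K$-bundle and a section of the associated $X$-bundle, satisfying
$$\bar\partial_Au=0,\qquad *iF_A+\mu(u)=0.$$
Its energy is $E(v)=\int_\Sigma(|F_A|^2+|d_Au|^2+|\mu(u)|^2)\,\sigma$.

Suppose $v$ has finite energy and bounded image. We show in Proposition 4.2 that the orbit $Ku$ has a limit in $\mu^{-1}(0)/K$ at each end, and that the bundle and section extend continuously over the punctures. The limits define the maps $\mathrm{ev}_j$, and the extension defines the class in $H_2^K(X)$.

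A *stable vortex* on a pre-stable curve is such a vortex whose limits agree at the two branches of each node, and whose energy is positive on each unstable component. There are no sphere bubbles, since $X$ is affine. The space $\overline{MV}^K_{g,n}(X,\beta)$ consists of stable vortices of class $\beta$, modulo isomorphisms of pointed curves and gauge transformations.

**Definition 2.1** (Gromov convergence). Stable vortices $v_\nu$ *Gromov converge* to $v$ if there are comparison maps $\phi_\nu$ such that:

- **(G1)** $\phi_\nu^*v_\nu\to v$ in $C^\infty_{loc}(\Sigma)$ after gauge transformations;
- **(G2)** $E(v_\nu)\to E(v)$.

A set is closed in the *Gromov topology* if it contains all Gromov limits of its sequences.

This is the definition of [V, Sections 3 and 5], written so as to include nodal domains. Our translations may include a rotation of the cylinder. This does not change the closed sets, because rotations converge along a subsequence.

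**Lemma 2.2** (Uniqueness of limits). *Two Gromov limits of the same sequence are isomorphic.*

*Proof.* Let $v$ and $v'$ be limits, with comparison maps $\phi_\nu$ and $\phi'_\nu$. We pass to subsequences freely. The two stabilized curves are isomorphic. The two identifications with fibers of the universal deformation differ by an element of its finite automorphism group [ACG, Chapter XI]. We may take this element to be constant and absorb it. By (N1), $\phi_\nu'^{-1}\phi_\nu$ then tends to the identity on stable components.

In an unstable component of $\Sigma$, choose a compact set $Z$ on which $v$ has energy $\delta>0$. Choose a compact set $Z'\subset\Sigma'$ on which $v'$ has energy greater than $E(v')-\delta$. By (G1) and (G2), the set $\phi_\nu(Z)$ meets $\phi'_\nu(Z')$ for large $\nu$. It misses the image of the stable part of $Z'$, by the previous paragraph and the injectivity of $\phi_\nu$. So it meets the image of a fixed unstable component. On the component containing $Z$, the maps $\phi_\nu'^{-1}\phi_\nu$ are therefore bounded translations, and we may assume that they converge.

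The same argument applies with $v$ and $v'$ exchanged. We obtain a bijection of components that preserves the order and direction of the chains. Hence $\phi_\nu'^{-1}\phi_\nu$ converges to an isomorphism of pointed curves.

Finally, the two convergent sequences in (G1) now differ by $K$-valued gauge transformations $\gamma_\nu$. These satisfy $d\gamma_\nu=\gamma_\nu a_\nu-a'_\nu\gamma_\nu$, where the connection forms $a_\nu,a_\nu'$ converge. So the $\gamma_\nu$ are bounded in $C^\infty_{loc}$, and a limit identifies $v$ with $v'$. ∎

## 3. A bound on Hermitian metrics

### 3.1. The vortex equation for a metric

Fix a holomorphic pair $(P,u)$. By a *metric* we mean a reduction of $P$ to $K$. In a holomorphic frame it is a map $h$ to
$$N=\{g^*g:g\in G\}=\exp\mathfrak p,$$
and it defines a Hermitian metric on $P\times_GV$. Its Chern connection is $\nabla=d+h^{-1}\partial h$, with curvature $F_h=\bar\partial(h^{-1}\partial h)$. Every $K$-connection on a Riemann surface arises in this way.

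Let $\mathfrak p_h$ be the bundle of $h$-self-adjoint elements of $P\times_G\mathfrak g$. Any other metric is $he^\xi$ for a unique section $\xi$ of $\mathfrak p_h$. The space $N$ is a simply connected symmetric space of non-positive curvature. Its geodesics are the paths $he^{t\xi}$, and $d(h,he^\xi)=|\xi|$.

Define $\mu_h(u)\in\mathfrak p_h$ by $\langle\mu_h(u),\xi\rangle=\frac12h(\xi u,u)-\tau(\xi)$. The metric $h$ makes $(P,u)$ a vortex exactly when
$$\mathcal F(h):=2\big(*iF_h+\mu_h(u)\big)=0.$$
Our Laplacian is $\Delta=\partial_x^2+\partial_y^2$ on the Euclidean plane.

**Lemma 3.1** (Convexity). *Let $h_t=he^{t\xi}$, with Chern connection $\nabla^t$. Then*
$$\langle\mathcal F(he^\xi)-\mathcal F(h),\xi\rangle=-\tfrac12\Delta|\xi|^2+\int_0^1\big(|\nabla^t\xi|^2+|\xi u|_{h_t}^2\big)\,dt.\tag{3.1}$$

*Proof.* The section $\xi$ lies in $\mathfrak p_{h_t}$ for every $t$, and $|\xi|^2=\langle\xi,\xi\rangle$ does not depend on $t$. Let $\partial^t$ be the $(1,0)$-part of $\nabla^t$. Then $\frac d{dt}F_{h_t}=\bar\partial\partial^t\xi$, and the Leibniz rule gives
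$$2\langle *i\bar\partial\partial^t\xi,\xi\rangle=-\tfrac12\Delta|\xi|^2+|\nabla^t\xi|^2.$$
Also $\frac d{dt}\,2\langle\mu_{h_t}(u),\xi\rangle=|\xi u|^2_{h_t}$. Add these and integrate in $t$. ∎

For $x\in X^{ss}$, there is a unique $h\in N$ with $\mu_h(x)=0$. It depends smoothly on $x$ by the implicit function theorem, since $\xi x\ne0$ for $\xi\ne0$. This defines a metric on the bundle $X^{ss}\to X/\!/G$. Its pullback under (2.1) is the *Kempf–Ness metric* $h_u$, defined away from base points. Chern curvature commutes with holomorphic pullback, so
$$\mu_{h_u}(u)=0,\qquad |F_{h_u}|\le\text{const}\cdot|d\bar u|^2.\tag{3.2}$$

Since $\mu^{-1}(0)$ is compact and the action on it is free,
$$c:=\min\Big\{\int_0^1|\eta e^{t\eta/2}x|^2\,dt\ :\ x\in\mu^{-1}(0),\ \eta\in\mathfrak p,\ |\eta|=1\Big\}>0.$$

**Lemma 3.2** (Maximum principle). *Let $(P,u)$ be defined over a surface that is closed or has cylindrical ends. Let $k$ be a metric equal to $h_u$ on an open set $U$. Let $\psi$ be a compactly supported smooth function with*
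$$\Delta\psi+|\mathcal F(k)|<c\,\mathbf 1_U.\tag{3.3}$$
*Suppose that $|\xi|$ tends to zero along the ends, and that*
$$\langle\mathcal F(ke^\xi)-\mathcal F(k),\xi\rangle\le|\mathcal F(k)|\,|\xi|.\tag{3.4}$$
*Then $|\xi|\le1+2\max|\psi|$.*

Note that (3.4) holds whenever $\mathcal F(ke^\xi)=0$.

*Proof.* Put $f=|\xi|$, and consider a point where $f>1$. If it lies in $U$, then $u\in\mu^{-1}(0)$ in a $k$-unitary frame. With $\eta=\xi/f$, we get
$$\int_0^1|\xi u|^2_{ke^{t\xi}}\,dt=f\int_0^f|\eta e^{t\eta/2}u|^2\,dt\ge cf.$$
We also have $\frac12\Delta f^2=f\Delta f+|df|^2$ and $|df|\le|\nabla^t\xi|$. So (3.1), (3.4) and (3.3) give
$$\Delta f\ge c\,\mathbf 1_U-|\mathcal F(k)|>\Delta\psi\qquad\text{wherever }f>1.$$
If $\sup(f-\psi)>1+\max|\psi|$, the supremum is attained at a point where $f>1$. This contradicts the last inequality. ∎

### 3.2. Construction of the barrier

Let $(P,u)$ be a quasimap on $C$. A *reference metric* is a metric $k$ that is smooth on the normalization of $C$ and equals $h_u$ on an open neighborhood $U$ of the special points. One is obtained by interpolating along geodesics between $h_u$ and any smooth metric. Since $F_k$ is a smooth two-form on a closed curve,
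$$|\mathcal F(k)|=2|{*F_k}|=O(e^{-2r})\quad\text{on the ends}.\tag{3.5}$$

Fix a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\chi_T$ equal $\chi(r/T)$ on the ends and $1$ elsewhere. Then $|d\chi_T|=O(T^{-1})$ and $|\Delta\chi_T|=O(T^{-2})$, and these are supported on a set of area $O(T)$. So for every bounded smooth function $\varphi$,
$$\int_\Sigma\chi_T\,\Delta\varphi\;\sigma=\int_\Sigma\varphi\,\Delta\chi_T\;\sigma\to0\quad\text{as }T\to\infty.\tag{3.6}$$

**Lemma 3.3** (Barrier). *For a reference metric $k$, there is $\psi\in C_c^\infty(\Sigma)$ with*
$$\Delta\psi+|\mathcal F(k)|\le c\,\mathbf 1_U-c/4.$$

*Proof.* Choose a compact set $Z\supset\Sigma\setminus U$ outside which $|\mathcal F(k)|\le c/4$. Every component of $\Sigma$ has infinite area. So there is $\rho\in C_c^\infty(\Sigma)$, with integral zero on each component, such that
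$$\rho\le-|\mathcal F(k)|-c/4\ \text{ on }Z,\qquad\rho\le c/4\ \text{ everywhere}.$$
The equation $\Delta\psi_0=\rho$ is a conformally invariant equation between two-forms. It therefore has a smooth solution on the normalization of $C$. Both $\psi_0$ and $|d\psi_0|$ are bounded on $\Sigma$.

Put $\psi=\chi_T\psi_0$. For large $T$, the function $\Delta\psi-\rho$ vanishes on $Z$ and is at most $c/4$ elsewhere. Thus $\Delta\psi+|\mathcal F(k)|$ is at most $-c/4$ on $Z$, and at most $3c/4$ outside $Z$. ∎

## 4. The homeomorphism between quasimaps and vortices

### 4.1. The correspondence

Call a metric on $P|_\Sigma$ *bounded* if its distance from a reference metric is bounded. This does not depend on the reference metric.

**Theorem 4.1** (Hitchin–Kobayashi correspondence). *For a quasimap $(P,u)$, the equation $\mathcal F(h)=0$ has exactly one bounded solution on $\Sigma$. The resulting vortex has bounded image, and its energy on each component is $4\pi$ times the degree of $L_\theta$ on that component.*

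*Proof.* We work on one component of the normalization, so we may assume that $C$ is smooth. Take a reference metric $k$ and a barrier $\psi$ from Lemma 3.3.

Let $b$ be a smooth positive function on $\Sigma$, equal to $e^{2r}$ on the ends. For $\epsilon>0$, the form $\sigma_\epsilon=\sigma/(1+\epsilon b)$ extends to a smooth area form on $C$. The corresponding operators satisfy
$$\Delta_\epsilon\psi=\Delta\psi+\epsilon b\,\Delta\psi,\qquad\mathcal F_\epsilon(k)=\mathcal F(k)+2\epsilon b\,{*iF_k}.$$
Both correction terms are uniformly $O(\epsilon)$, by the compact support of $\psi$ and by (3.5). Hence (3.3) holds on the closed surface $(C,\sigma_\epsilon)$ for all small $\epsilon$, with the same $\psi$.

**Step 1.** *The equation $\mathcal F_\epsilon(h)=0$ has a solution on $C$ with $d(h,k)\le1+2\max|\psi|$.*

Put $k_1=ke^{\mathcal F_\epsilon(k)}$, and define $R(h)\in\mathfrak p_h$ by $h=k_1e^{R(h)}$. Then $R$ is the fiberwise gradient of $\frac12d(k_1,\cdot)^2$. This function is convex, since $N$ has non-positive curvature. So
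$$\langle R(he^\xi)-R(h),\xi\rangle\ge0.\tag{4.1}$$
Consider the equations
$$\mathcal F_\epsilon(h)+\lambda R(h)=0,\qquad 0\le\lambda\le1.\tag{4.2}$$
Since $R(k)=-\mathcal F_\epsilon(k)$, the metric $k$ is a solution for $\lambda=1$. We show that the set of $\lambda$ admitting a smooth solution is closed and open.

If $ke^\xi$ solves (4.2), then (4.1) gives
$$\langle\mathcal F_\epsilon(ke^\xi)-\mathcal F_\epsilon(k),\xi\rangle\le(\lambda-1)\langle\mathcal F_\epsilon(k),\xi\rangle\le|\mathcal F_\epsilon(k)|\,|\xi|.$$
So $|\xi|\le1+2\max|\psi|$ by Lemma 3.2. Closedness follows from Lemma A.1(b).

For openness, let $h$ be a solution and consider
$$\eta\mapsto\operatorname{Ad}(e^{\eta/2})\,(\mathcal F_\epsilon+\lambda R)(he^\eta),$$
as a map from $C^{2,\alpha}$ to $C^{0,\alpha}$ sections of $\mathfrak p_h$. Its derivative $L$ at zero has the symbol of the Laplacian, and hence has index zero. Apply (3.1) and (4.1) to $\xi=t\eta$, divide by $t^2$, and let $t\to0$. This gives
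$$\int_C\langle L\eta,\eta\rangle\,\sigma_\epsilon\ge\int_C\big(|\nabla\eta|^2+|\eta u|^2\big)\,\sigma_\epsilon.$$
If $L\eta=0$, then $\eta u=0$. So $\eta$ vanishes away from the base points, and hence everywhere. Thus $L$ is invertible. The implicit function theorem gives solutions for nearby $\lambda$, and these are smooth by elliptic regularity. Step 1 is the case $\lambda=0$.

**Step 2.** *Existence on $\Sigma$.*

The bound in Step 1 does not depend on $\epsilon$, and $\sigma_\epsilon\to\sigma$ in $C^\infty_{loc}(\Sigma)$. By Lemma A.1(b), a subsequence of the solutions converges to a bounded solution on $\Sigma$.

**Step 3.** *Uniqueness.*

Let $h$ and $he^\xi$ be bounded solutions. Then $|\xi|$ is bounded, and the left side of (3.1) vanishes. Multiply (3.1) by $\chi_T$, integrate, and use (3.6). It follows that $\xi u=0$, so $\xi=0$.

**Step 4.** *Energy.*

Let $h=ke^\xi$ be the solution. The function $|u|_h$ is bounded because $\xi$ is. Since $u$ is holomorphic,
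$$\tfrac12\Delta|u|_h^2=|\nabla u|^2-h(*iF_h\,u,u)=|\nabla u|^2+2|\mu_h(u)|^2-2\tau(*iF_h).$$
The second equality uses the definition of $\mu_h$ and the equation $*iF_h=-\mu_h(u)$. The curvatures of the two metrics on $L_\theta$ are related by $\tau(*iF_h)=\tau(*iF_k)-\frac12\Delta\tau(\xi)$. The energy density is therefore
$$|\nabla u|^2+2|\mu_h(u)|^2=\Delta\big(\tfrac12|u|_h^2-\tau(\xi)\big)+2\tau(*iF_k).$$
The function in parentheses is bounded. Multiply by $\chi_T$, integrate, and apply (3.6) and monotone convergence. We obtain $E=2\int_C\tau(iF_k)=4\pi\deg L_\theta$. ∎

The inverse construction comes from removal of singularities in the quotient.

**Proposition 4.2** (Extension over an end). *Consider a vortex of finite energy and bounded image on a half-cylinder. Let $(P,u)$ be its holomorphic pair and $h$ its metric.*

1. *The pair extends holomorphically over the puncture $p$, with $u(p)$ semistable. Any isomorphism between two such pairs over the punctured disc extends over $p$.*
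2. *As $r\to\infty$, we have $d(h,h_u)\to0$, and $Ku$ tends to $\bar u(p)\in\mu^{-1}(0)/K$.*

*Proof.* The curvature is bounded, since $|F_A|=|\mu(u)|$. Lemma A.1(a), applied on unit discs, shows that $|\mu(u)|$ is uniformly continuous for $r\ge1$. It is also square integrable, so it tends to zero. As $u$ is bounded, its values in unitary frames approach $\mu^{-1}(0)$. For large $r$ they lie in a compact subset of $X^{ss}$.

There $\bar u$ is defined and $|d\bar u|\le\text{const}\cdot|d_Au|$. So $\bar u$ is a holomorphic map of finite energy from a punctured disc to a compact Kähler manifold. Such a map extends holomorphically over the puncture [MS, Theorem 4.1.2]. Now (2.1) extends the pair $(P,u)$. Every extension that is semistable at $p$ satisfies (2.1), which proves the claim about isomorphisms.

In a unitary frame, $d(h,h_u)$ is a continuous function of $u\in X^{ss}$ that vanishes on $\mu^{-1}(0)$. Hence it tends to zero. Every limit point of $u$ lies in $\mu^{-1}(0)$ and maps to $\bar u(p)$, which gives the limit of $Ku$. ∎

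**Corollary 4.3** (The bijection). *Sending a quasimap to its bounded solution defines a bijection*
$$\Psi:Qmap_{g,n}(X/\!/G,\beta)\to\overline{MV}^K_{g,n}(X,\beta)$$
*that commutes with $\mathrm{ev}_j$ and $\mathrm{ft}$.*

*Proof.* On each component of the normalization, Theorem 4.1 and Proposition 4.2 are inverse constructions. Indeed, the metric of a vortex is bounded on its extension by Proposition 4.2(2), so it is the solution given by Theorem 4.1.

The action on $X^{ss}$ is free. So the pairs on the two branches of a node can be glued exactly when the values of $\bar u$ agree, and the gluing is then unique. By Proposition 4.2(2), this is the matching condition for vortices, and the maps $\mathrm{ev}_j$ agree. The same statement shows that $h$ extends continuously over $C$. Thus the extended vortex is a continuous reduction of $(P,u)$, and has the same homology class.

If the energy on a component is zero, then $\mu(u)=0$ and $d_Au=0$ there, so the quasimap is constant on it. Conversely, a constant quasimap has $\deg L_\theta=0$, and hence zero energy. The two stability conditions therefore agree. The curve is unchanged, so $\Psi$ commutes with $\mathrm{ft}$. ∎

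### 4.2. Continuity

Smooth variation, nodal degeneration and breaking of cylinders are all covered by one argument.

**Proposition 4.4** (Continuity of $\Psi$). *Let $(\mathcal C\to S,\mathcal P,u)$ be a family of stable quasimaps, with fibers $q_s$. If $s_\nu\to0$, then $\Psi(q_{s_\nu})$ Gromov converges to $\Psi(q_0)$.*

*Proof.* Write $C$ and $C_\nu$ for the curves, $h$ and $h_\nu$ for the bounded solutions, and $\phi_\nu$ for the maps of Lemma 1.2. Choose a smooth metric $k$ on $\mathcal P$ that equals $h_u$ on an open neighborhood $\mathcal U\subset\mathcal C$ of the special points of $C$. For large $\nu$, the special points of $C_\nu$ lie in $\mathcal U$, so $k$ is a reference metric on $C_\nu$.

Let $\psi$ be the barrier of Lemma 3.3 on the central fiber. Let $\psi_\nu=\psi\circ\phi_\nu^{-1}$, extended by zero to $\Sigma_\nu$.

**Step 1.** *For large $\nu$, we have $\Delta\psi_\nu+|\mathcal F(k)|<c\,\mathbf 1_{\mathcal U}$ on $\Sigma_\nu$.*

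Otherwise the inequality fails at points $p_\nu$ along a subsequence. The family is proper, so we may assume $p_\nu\to p\in C$.

Suppose $p\in\Sigma$. By Lemma 1.2, the left side at $p_\nu$ converges to $\Delta\psi(p)+|\mathcal F(k)|(p)$. This is at most $c\,\mathbf 1_{\mathcal U}(p)-c/4$. Since $\mathcal U$ is open, we have a contradiction.

Suppose $p$ is a special point. Then $p_\nu\in\mathcal U$ for large $\nu$, and $\psi_\nu$ vanishes near $p_\nu$. Let $D_\nu\subset\Sigma_\nu$ be the ball of radius one about $p_\nu$. For any compact $Z\subset\Sigma$, the metrics converge on the $2$-neighborhood of $Z$, and the image of that neighborhood eventually misses $p_\nu$. So $D_\nu$ eventually misses $\phi_\nu(Z)$.

It follows that $D_\nu$ is a flat disc in a neck, and that these discs accumulate only at special points of $C$. Being connected, they shrink to $p$ in $\mathcal C$. Thus the holomorphic maps $\bar u|_{D_\nu}$ converge uniformly to the constant $\bar u(p)$. Cauchy's estimate gives $|d\bar u(p_\nu)|\to0$. By (3.2), $|\mathcal F(k)|(p_\nu)\to0$, which is again a contradiction.

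**Step 2.** *Convergence of the metrics.*

By Proposition 4.2, $d(h_\nu,k)$ tends to zero along the ends of $\Sigma_\nu$. Lemma 3.2 and Step 1 give
$$d(h_\nu,k)\le1+2\max|\psi|\quad\text{on all of }\Sigma_\nu.$$
Near a point of $\Sigma$, choose a holomorphic product chart of $\mathcal C$ and a holomorphic frame of $\mathcal P$. In these coordinates the sections and area forms of the fibers converge smoothly. By Lemma A.1(b), every subsequence of $h_\nu$ has a further subsequence converging in $C^\infty_{loc}(\Sigma)$ to a bounded solution on $\Sigma$. That solution is $h$, by Theorem 4.1. So the whole sequence converges to $h$.

**Step 3.** *Gromov convergence.*

Since $G$ is connected and $\Sigma$ has no closed component, $\mathcal P$ is smoothly trivial near $\Sigma$. In such a trivialization, the metrics, Chern connections and sections, pulled back by $\phi_\nu$, converge smoothly. Passing to the unitary frames $h_\nu^{-1/2}$ gives (G1). The degree of $L_\theta$ is locally constant on $S$, so Theorem 4.1 gives (G2). ∎

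### 4.3. Proof of Theorem 0.1

By Corollary 4.3, the map $\Psi$ is a bijection commuting with $\mathrm{ev}_j$ and $\mathrm{ft}$. By Proposition 4.4, it takes convergent sequences to Gromov convergent sequences.

Conversely, suppose $\Psi(q_\nu)$ Gromov converges to $\Psi(q)$. The quasimap space is compact, so every subsequence of $q_\nu$ has a further subsequence with some limit $q'$. Proposition 4.4 and Lemma 2.2 give $\Psi(q')=\Psi(q)$, so $q'=q$. Hence $q_\nu\to q$.

Thus $\Psi$ identifies convergence of quasimaps with Gromov convergence. The quasimap space is metrizable, so its closed sets are exactly the sets closed under limits of sequences. These correspond under $\Psi$ to the closed sets of the Gromov topology. ∎

### 4.4. Non-compact quotients

The extension to non-projective $X/\!/G$ stated in [V, Section 7.5] follows with three changes.

1. Choose $U$ and $\mathcal U$ so that their images under $\bar u$ are relatively compact. Define $c$, and the constant in (3.2), over the closures of these images.
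2. In Proposition 4.2, the image of $\bar u$ on the end is still relatively compact in $X/\!/G$. Remove the singularity in a projective space containing $X/\!/G$.
3. Invariant functions on $X$ are constant on each quasimap. By (G1), their values converge along a Gromov convergent sequence. Properness over $\operatorname{Spec}\mathbb C[X]^G$ then supplies the subsequences needed in Section 4.3.

## Appendix A. An interior estimate

**Lemma A.1.** *Let $D'\Subset D$ be discs in $\mathbb C$.*

*(a) Let $A$ be a unitary connection on a Hermitian vector bundle over $D$, with $|F_A|\le B$. There is a unitary frame in which every $\bar\partial_A$-holomorphic section $v$ with $|v|\le B$ is bounded in $W^{1,p}(D')$, for each $p<\infty$. The bound depends only on $B$, $p$, the rank and the discs.*

*(b) Let $h_\nu:D\to N$ be smooth maps with values in a fixed compact set. Suppose that*
$$(h_\nu^{-1}\partial_zh_\nu)_{\bar z}=Q_\nu(z,h_\nu),$$
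*where the $Q_\nu$ are bounded in $C^\infty_{loc}(D\times N)$. Then a subsequence of $h_\nu$ converges in $C^\infty_{loc}(D)$.*

*Proof.* (a) Take a frame that is parallel along rays from the center of $D$. In this frame the connection form satisfies $|a|\le\text{const}\cdot B$. So $v$ and $\bar\partial v=-a^{0,1}v$ are bounded. Apply the interior $L^p$ estimate for $\bar\partial$.

(b) The Chern connections have locally bounded curvature, and the vectors of the standard holomorphic frame have bounded length. Express these vectors in the unitary frame from (a), and let $g_\nu$ be the resulting matrix. Then $g_\nu$, and hence $h_\nu=g_\nu^*g_\nu$, is bounded in $W^{1,p}_{loc}$ for every $p<\infty$. Write the equation as
$$h_{z\bar z}=h_{\bar z}\,h^{-1}h_z+h\,Q_\nu(z,h).$$
The right side is bounded in $L^p_{loc}$ for every $p<\infty$. So $h_\nu$ is bounded in $W^{2,p}_{loc}$, and hence in $C^{1,\alpha}_{loc}$. Schauder estimates bound all higher derivatives, and the Arzelà–Ascoli theorem completes the proof. ∎
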